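\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bO}{\mathbb O}
\newcommand{\sA}{\mathsf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\hH}{\widehat H}
\newcommand{\LG}{\mathrm{LG}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
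\DeclareMathOperator{\Nm}{Nm}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newenvironment{proo}{\par\noindent{\bf Proof :}}{\hfill$\square$\par\bigskip}

\begin{document}

\begin{center}
{\bf\Large On the reduction modulo $p$ of the coarse\\[2mm]
moduli scheme of abelian varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\sA_g$ be the coarse moduli scheme over $\Z$ of principally polarized abelian varieties of dimension $g$. We show that for every $g\ge3$ its formation fails to commute with base change. For all large $g$ we find the exact set of primes responsible: the fibre $\sA_g\otimes\F_p$ is the coarse moduli scheme in characteristic $p$, or equivalently is normal, if and only if $p\ge 2g-1$. At each of the other primes, and in all large and sufficiently divisible weights, some Siegel modular form modulo $p$ of level one does not lift to characteristic zero.
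\end{abstract}

\section{Introduction}

Let $\cA_g$ be the moduli stack over $\Z$ of principally polarized abelian varieties of dimension $g$, and let $\sA_g$ be its coarse moduli scheme. For a prime $p$, the stack $\cA_g\otimes\F_p$ has a coarse moduli scheme $\sA_{g,p}$ of its own, and there is a natural morphism
$$
\nu:\sA_{g,p}\longrightarrow \sA_g\otimes\F_p .
$$
This is the normalization of the target. The {\em base change problem} for $\sA_g$ asks whether $\nu$ is an isomorphism. In concrete terms, it asks whether Siegel modular functions of level one lift locally from characteristic $p$ to characteristic zero.

The answer is yes for $p>2g+1$, because all automorphism groups then have order prime to $p$ (see \cite{AOV}). It is also yes for $g=1$ and all $p$, since $\sA_1$ is the $j$-line; see Katz and Mazur \cite{KM} and \v Cesnavi\v cius \cite{Ce} for this and for other modular curves. In genus $2$ there are explicit equations, due to Igusa \cite{Ig1,Ig2} over $\Z$ and to Cl\'ery and van der Geer \cite{CG} in characteristic $2$. Lifting theorems in higher genus, such as that of Lan and Suh \cite{LS}, rest on the vanishing of coherent cohomology at a neat level, and descending them to level one requires control of the automorphisms of order $p$. To our knowledge, the problem was undecided for every pair with $g\ge3$ and $p\le 2g+1$.

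In this paper we decide all but finitely many of these pairs. The main result (theorem~\ref{main}) is the following.

\bigskip
\noindent{\bf Theorem 1} {\em There is an effectively computable integer $g_0$ such that, for all $g\ge g_0$ and all primes $p$, the morphism $\nu$ is an isomorphism if and only if $p\ge 2g-1$.}
\bigskip

Thus the threshold is not the one at which wild automorphisms first appear. They exist for $p=2g+1$ and for $p=2g-1$, but do no harm there. This half of the statement needs no assumption on $g$ (theorem~\ref{positive}):

\bigskip
\noindent{\bf Theorem 2} {\em If $p\ge5$ and $p\ge 2g-1$, then $\sA_g\otimes\F_p$ is normal and $\nu$ is an isomorphism.}
\bigskip

The other half has the following explicit form (theorems~\ref{small}, \ref{uniform} and \ref{sharp}).

\bigskip
\noindent{\bf Theorem 3} {\em The scheme $\sA_g\otimes\F_p$ is not normal in each of the following cases:

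\smallskip
{\rm (i)} $p\in\{2,3\}$ and $g\ge3$;

{\rm (ii)} $p\ge5$ and $g\ge(3p+1)/2$;

{\rm (iii)} $p\ge5$, $g\ge(p+3)/2$, and there is a prime $q\equiv1\bmod p$ with $q^8<(3/2)^{p-1}$.}
\bigskip

For example, the non-normal fibres of $\sA_3$ are exactly those at $2$ and $3$. By Linnik's theorem, the prime $q$ in (iii) exists for all large $p$. For $p=113$ one can take $q=227$, so $\sA_g\otimes\F_{113}$ is normal if and only if $g\le57$. The pairs with $g\ge3$ that we leave undecided are those where $p\ge5$ is one of the finitely many primes with no such $q$, and $(p+3)/2\le g<(3p+1)/2$.

Modular forms modulo $p$ that do not lift are familiar in special weights: the Hasse invariants in characteristics $2$ and $3$ are examples. Theorem~3 gives such forms in all large and sufficiently divisible weights (corollary~\ref{forms}).

The problem is local, and amounts to the vanishing of $H^1(\Aut(A),R_A)$, where $R_A$ is the deformation ring of $A$. For $p\ge5$ we start from an abelian variety $X$ of dimension $(p-1)/2$ with an automorphism of order $p$. We identify its deformation space {\em equivariantly} with a completed Lagrangian Grassmannian, so that Bott's theorem computes Tate cohomology. This is a symplectic counterpart of the linearization of Lubin--Tate space in height $p-1$ by Hopkins and Miller (see \cite{Na}). Multiplying $X$ by an elliptic curve does not create any $H^1$, whereas multiplying it by an ordinary surface does, as a Lefschetz formula shows. The new classes may be lost on taking invariants under the other automorphisms of $X$. The role of the prime $q$ is to produce an $X$ for which this cannot happen.

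The article is arranged as follows. The rest of this section fixes notation and proves the local criterion. Section~\ref{sec_tate} contains two general facts on Tate cohomology, which section~\ref{sec_X} applies in dimension $(p-1)/2$. Theorem~2 is proved in section~\ref{sec_pos}. Section~\ref{sec_ord} describes the effect of an ordinary factor on a deformation ring. Sections~\ref{sec_23} and \ref{sec_5} prove theorem~3, for $p\le3$ and $p\ge5$ respectively, and theorem~1 is deduced at the end.

\tableofcontents

\subsection{General notations}\label{notations}

We fix an algebraically closed field $k$ of characteristic $p$ and of infinite transcendence degree over $\F_p$, with ring of Witt vectors $W$. When $p\ge5$ we put $n=(p-1)/2$. The letter $\zeta$ denotes a primitive $p$-th root of unity in characteristic zero.

Let $\sigma$ generate a group of order $p$. We write $\Tr=1+\sigma+\dots+\sigma^{p-1}$, and $\Nm$ for the corresponding norm in a ring. The Tate cohomology of a module $M$ is
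$$
\hH^+(M)=M^\sigma/\Tr M,\qquad \hH^-(M)=\ker(\Tr)/(\sigma-1)M=H^1(\langle\sigma\rangle,M).
$$
The same notation is used for bounded complexes. A point of a scheme is {\em fixed} if it belongs to the fixed subscheme.

Suppose that $\sigma$ acts on a ring $B$ which is finite over the noetherian ring $B^\sigma$, and let $M$ be a finitely generated equivariant $B$-module. Then $\hH^\pm(M)$ is a finitely generated $B^\sigma$-module killed by $p$. It is supported on the image of the fixed points, because away from them the quotient map is a torsor.

\subsection{Notations on abelian varieties}\label{notations_av}

Abelian varieties and $p$-divisible groups are principally polarized, and their automorphisms, products and deformations respect the polarizations. Endomorphisms and homomorphisms need not do so.

For an abelian variety $A$ over $k$, the universal deformation ring $R_A$ is a power series ring over $W$. The group $\Aut(A)$ acts on it, and $-1$ acts trivially. The Kodaira--Spencer map identifies the cotangent bundle with $\Sym^2\omega_A$, where $\omega_A$ is the Hodge bundle. By the Serre--Tate theorem, $R_A$ is also the deformation ring $R_\cG$ of $\cG=A[p^\infty]$. This ring does not change when the polarization of $\cG$ is multiplied by an element of $\Z_p^\times$. Our reference for this theorem and for Grothendieck--Messing theory is \cite{Me}. We put $\bO=\mu_{p^\infty}\times\Q_p/\Z_p$, so that every ordinary group over $k$ is isomorphic to a power of $\bO$.

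An abelian variety over $k$ is {\em generic} if it lies over the generic point of $\cA_m\otimes\F_p$, for some $m\ge1$. The moduli spaces with symplectic level structure prime to $p$ are geometrically irreducible \cite[Chapter IV]{FC}. Hence a generic $A'$ is ordinary and $\End(A')=\Z$. If $Y$ is defined over $\overline\F_p$, its simple factors have complex multiplication, so there is no nonzero homomorphism between $Y$ and $A'$. Therefore
\begin{equation}\label{aut}
\Aut(Y\times A')=\Aut(Y)\times\{\pm1\}.
\end{equation}

\subsection{Invariants that lift to characteristic zero}

All our results are proved by means of the next lemma.

\begin{lemm}\label{criterion}
The following conditions are equivalent:

{\rm (1)} $\sA_g\otimes\F_p$ is normal;

{\rm (2)} $\nu$ is an isomorphism;

{\rm (3)} for every $A$ of dimension $g$ over $k$, the map $R_A^{\Aut(A)}\to(R_A/p)^{\Aut(A)}$ is surjective;

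{\rm (4)} for every such $A$, we have $H^1(\Aut(A),R_A)=0$.
\end{lemm}

\begin{proo}
Coarse moduli schemes commute with flat base change, so we may work over $W$. Put $R=R_A$ and $\Gamma=\Aut(A)$. On complete local rings, $\nu$ is the first map in the exact sequence
$$
0\to R^\Gamma/p\to(R/p)^\Gamma\to H^1(\Gamma,R)[p]\to0 .
$$
Since $H^1(\Gamma,R)$ is killed by a power of $p$, conditions (2), (3) and (4) are equivalent. A generic abelian variety has only the automorphisms $\pm1$, so $\Gamma/\{\pm1\}$ acts faithfully on $R/p$. Thus $R^\Gamma\to R$ is \'etale at the prime $(p)$, and the finite extension $R^\Gamma/p\subset(R/p)^\Gamma$ is birational. The larger ring is normal, so it is the normalization of the smaller one. This gives the equivalence with (1).
\end{proo}

\section{Tate cohomology at an isolated fixed point}\label{sec_tate}

\subsection{Localization}

\begin{lemm}\label{localization}
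Let $\sigma$ act on a projective $W$-scheme $Z$, and assume that $Z_k$ has a single fixed point $x$. For every equivariant coherent sheaf $\mathcal V$, restriction to the completed stalk gives an isomorphism
$$
\hH^\pm(R\Gamma(Z,\mathcal V))\simeq \hH^\pm(\widehat{\mathcal V}_x).
$$
\end{lemm}

\begin{proo}
Cover $Z$ by finitely many stable affine open sets, exactly one of which, say $U$, contains $x$. By~\ref{notations}, the only summand of the alternating \v Cech complex that can have nonzero Tate cohomology is $\mathcal V(U)$. Its Tate cohomology has finite length and is supported at the image of $x$. Completion is flat over the ring of invariants, so it leaves this cohomology unchanged.
\end{proo}

\subsection{A Lefschetz formula}

In this subsection $p$ is odd, and $V$ is the ring of integers of a finite extension of $W[1/p]$ containing $\zeta$. Let $G=\langle\sigma\rangle\times\langle\epsilon\rangle$, with $\sigma$ of order $p$ and $\epsilon$ of order $2$, act $V$-linearly on the ring $S=V[[t_1,\dots,t_d]]$. Put $G'=G\setminus\langle\epsilon\rangle$. We make two assumptions:
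\begin{itemize}
\item the closed point is the only point of characteristic $p$ fixed by $\sigma$;
\item for $\gamma\in G'$, the fixed scheme $\mathrm{Fix}(\gamma)\subset\Spec S[1/p]$ consists of finitely many reduced points rational over $V[1/p]$.
\end{itemize}
By the first one, every finitely generated equivariant $S$-module $M$ has a well defined index
$$
h(M)=\mathrm{length}_V\,\hH^+(M^\epsilon)-\mathrm{length}_V\,\hH^-(M^\epsilon).
$$
We compute it by the localization method of equivariant $K$-theory, as in Thomason \cite{Th}.

\begin{prop}\label{lefschetz}
With $c=\mathrm{length}(V/p)/(2p-2)$, we have
$$
h(S)=c\sum_{\gamma\in G'}\ \sum_{x\in\mathrm{Fix}(\gamma)}\frac1{\det(1-\gamma\mid T_x^*)} .
$$
\end{prop}

\begin{proo}
The index is additive in short exact sequences. It vanishes on modules killed by a uniformizer of $V$: a $k[\sigma]$-module is a direct sum of Jordan blocks, and each block contributes equally to $\hH^+$ and $\hH^-$. Hence $h$ factors through the Grothendieck group of finitely generated equivariant $S[1/p]$-modules.

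Tensor this group with $\Q(\zeta)$. It becomes a module over the representation ring of $G$ tensored with $\Q(\zeta)$, which is the ring of functions on $G$. Let $e_\gamma$ be the characteristic function of $\gamma$. For $\gamma\in\langle\epsilon\rangle$ it is a linear combination of characters induced from $\langle\epsilon\rangle$. Induced modules have no Tate cohomology, so $h(e_\gamma[S])=0$ for these $\gamma$.

If $M$ is a $V$-lattice with an action of $G$, then
$$
h(M)=c\sum_{\gamma\in G'}\tr(\gamma\mid M).
$$
Indeed it suffices to check this on characters of $G$. Both sides equal $(2p-2)c$ for the trivial character, $-2c$ for the other characters trivial on $\epsilon$, and $0$ for the rest. Consequently $h(e_\gamma[M])=c\tr(\gamma\mid M)$ for $\gamma\in G'$ and any equivariant $S[1/p]$-module $M$ of finite dimension over $V[1/p]$.

Now fix $\gamma\in G'$. The ideal of $\mathrm{Fix}(\gamma)$ is generated by finitely many eigenvectors of $G$ on which $\gamma$ acts nontrivially. Let $U$ be their span. The Koszul complex of $U$ has class $\sum(-1)^i[\Lambda^iU][S]$. Its $i$-th homology is supported on $\mathrm{Fix}(\gamma)$, and at a point $x$ it is $\Lambda^i\ker(U\to T_x^*)$, since $U\to T^*_x$ is surjective. Applying $h(e_\gamma\,\cdot\,)$, we get
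$$
\det(1-\gamma\mid U)\,h(e_\gamma[S])=c\sum_x\frac{\det(1-\gamma\mid U)}{\det(1-\gamma\mid T_x^*)} .
$$
Divide by $\det(1-\gamma\mid U)\ne0$ and sum over $\gamma$.
\end{proo}

\section{Automorphisms of order $p$ in dimension $(p-1)/2$}\label{sec_X}

In this section $p\ge5$, and $X$ is an abelian variety of dimension $n$ over $k$ with an automorphism $\sigma$ of order $p$. The characteristic polynomial of $\sigma$ is the cyclotomic polynomial $\Phi_p$. The $p$-rank of $X$ is zero, because a nonzero $\Z_p[\zeta]$-lattice has rank at least $2n$. We write $\cX$ for the universal deformation over $R_X$.

\subsection{The Lagrangian Grassmannian}

The module $H=H^1_{\rm cris}(X/W)$ is free of rank one over the discrete valuation ring $W[\zeta]$, and it carries a perfect $\sigma$-invariant alternating form. Let $\LG$ be its Lagrangian Grassmannian and $\cF$ the tautological subbundle, so that $\Omega^1_{\LG}=\Sym^2\cF$. On $H_k$, the operator $\sigma$ is a single Jordan block of size $p-1$, so it has exactly one stable subspace of each dimension. In particular the Hodge filtration of $X$ is the only fixed point of $\LG_k$.

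\begin{prop}\label{model}
There is a $\sigma$-equivariant isomorphism of $\Spf R_X$ with the completion of $\LG$ at this point, under which $\omega_X\subset H^1_{\rm dR}(\cX)$ corresponds to $\cF\subset H\otimes\cO$.
\end{prop}

\begin{proo}
We first show that $\mathfrak{sp}(H_k)\simeq\Sym^2H_k$ is a free $k[\sigma]$-module. The module $H_k$ is the first syzygy of $k$, and syzygies have period $2$, so $H_k\otimes H_k$ is the sum of $k$ and a free module. The direct summand $\Sym^2H_k$ has dimension $pn$, and therefore is free.

Let $\fm$ be the maximal ideal of $R_X$. Modulo $(p,\fm^2)$, the crystal of $X$ provides a canonical, hence equivariant, symplectic isomorphism between $H\otimes R_X$ and $H^1_{\rm dR}(\cX)$. Suppose that it has been lifted equivariantly modulo an ideal $\fa\subset\fm$. The symplectic lifts modulo $\fm\fa$ form an equivariant torsor under $\mathfrak{sp}(H_k)\otimes_k\fa/\fm\fa$. This is a free $k[\sigma]$-module, so the torsor has a fixed element. In the limit we obtain an equivariant symplectic trivialization of $H^1_{\rm dR}(\cX)$.

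The Hodge filtration now defines an equivariant map $\Spf R_X\to\LG$. By Grothendieck--Messing theory and our choice modulo $(p,\fm^2)$, it is bijective on tangent spaces of the special fibres. Both sides are formally smooth over $W$, and the proposition follows.
\end{proo}

\subsection{Symmetric powers of the Hodge bundle}

The Lagrangian complements of $\omega_X$ in $H^1_{\rm dR}(\cX)$ form an equivariant torsor under $\Sym^2\omega_X$. Let $\alpha\in\hH^-(\Sym^2\omega_X)$ be its class. Choose $z_0\in\omega_X$ whose image in $\omega_X\otimes k$ lies outside the stable hyperplane, and put $N=\Nm(z_0)\in\Sym^p\omega_X$.

\begin{prop}\label{sym}
We have
$$
\bigoplus_{j\ge0}\hH^+(\Sym^j\omega_X)=k[N],\qquad
\bigoplus_{j\ge0}\hH^-(\Sym^j\omega_X)=k[N]\,\alpha ,
$$
both being free of rank one over the polynomial ring $k[N]$. In particular $\hH^-(R_X)=0$.
\end{prop}

\begin{proo}
Let $Z\to\LG$ be the projective bundle of rank one quotients of $\cF$. For $j\ge0$ we have $R\Gamma(Z,\cO(j))=R\Gamma(\LG,\Sym^j\cF)$. The scheme $Z_k$ has a single fixed point $y$. Applying lemma~\ref{localization} to $\LG$ and to $Z$, we see that the natural map $\Sym^j\omega_X\to\widehat{\cO(j)}_y$ is an isomorphism on Tate cohomology. The image of $N$ is an invariant generator of $\widehat{\cO(p)}_y$, so multiplication by $N$ identifies the Tate cohomology of $\widehat{\cO(j)}_y$ with that of $\widehat{\cO(j+p)}_y$ for all $j\in\Z$. It is thus enough to compute $R\Gamma(Z,\cO(j))$ for the $p$ consecutive integers satisfying $|1-j|\le n$.

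The scheme $Z$ is a flag variety of $Sp(H)$. In the usual coordinates for type $C_n$, the weight $\lambda$ of $\cO(j)$ satisfies
$$
\lambda+\rho=(n,n-1,\dots,2,1-j).
$$
In our range, all pairings of this vector with coroots have absolute value less than $p$. Bott's theorem therefore holds in characteristic $p$ as well as in characteristic zero \cite[II.5.5]{Ja}. The vector is singular unless $j=0$ or $j=2$. We find that $R\Gamma(Z,\cO(j))$ is $W$ for $j=0$, is $W[-1]$ for $j=2$, and is zero otherwise. The action of $Sp(H)$ on these cohomology groups is trivial.

It remains to see that $\alpha\ne0$. The torsor of Lagrangian complements of $\cF$ is defined on all of $\LG$ and is equivariant. Its total space $Sp_{2n}/GL_n$ is affine, so it has no section over $\LG_k$. Its class therefore generates $H^1(\LG,\Sym^2\cF)=W$, and it maps to a generator of $\hH^-(W[-1])=W/p$.
\end{proo}

\subsection{The square of the formal group}

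Let $S$ be the complete local ring of $\cX\times_{R_X}\cX$ at the origin of the special fibre. It has an action of $\sigma$ and a commuting involution $\epsilon:(z_1,z_2)\mapsto(-z_1,-z_2)$.

\begin{prop}\label{square}
We have $\hH^-(S^\epsilon)\ne0$.
\end{prop}

\begin{proo}
We extend scalars to a large enough $V$ and apply proposition~\ref{lefschetz}. In characteristic $p$, a fixed point of $\sigma$ lies over the closed point of $\Spec R_X$ by proposition~\ref{model}. It is then the closed point of $\Spec S$, since $1-\sigma$ is an isogeny of $X$.

Let $\tau\ne1$ be a power of $\sigma$. In characteristic zero, its fixed points on $\LG$ are the $2^n$ Lagrangians $\Lambda$ spanned by eigenvectors. They all specialize to the unique fixed point of $\LG_k$, so they all lie in $\Spec R_X$. Over such a point, the kernel of $1-\tau$ on $\cX$ has order $p$. It lies in the formal group, because $X$ has $p$-rank zero. On the other hand $1+\tau$ is a unit of $\Z[\zeta]$. Thus $\tau$ has $p^2$ fixed points over $\Lambda$, and $\epsilon\tau$ has one. At each of them the cotangent space is $\Sym^2\Lambda\oplus\Lambda\oplus\Lambda$. At the fixed point of $\epsilon\tau$, the involution $\epsilon$ acts by $-1$ on the last two summands.

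Let $\xi_1,\dots,\xi_n$ be the eigenvalues of $\tau$ on $\Lambda$. Together with their inverses they are all the primitive $p$-th roots of unity. Since $\Phi_p(1)=p$ and $\Phi_p(-1)=1$,
$$
\prod(1-\xi_i)^2=(-1)^np\,\det(\tau\mid\Lambda),\qquad \prod(1+\xi_i)^2=\det(\tau\mid\Lambda).
$$
The total contribution of $\tau$ and $\epsilon\tau$ to the double sum in proposition~\ref{lefschetz} is therefore
$$
\bigl((-1)^np+1\bigr)\sum_\Lambda\frac{\det(\tau\mid\Lambda)^{-1}}{\det(1-\tau\mid\Sym^2\Lambda)} .
$$
By the Atiyah--Bott formula \cite{AB}, the last sum is the trace of $\tau$ on the cohomology of the ample line bundle $(\det\cF)^{-1}$. This is the fundamental representation $\bigwedge^nH/\bigwedge^{n-2}H$. From $\det(1+t\tau\mid H)=(1+t^p)/(1+t)$ we get $\tr(\tau\mid\bigwedge^iH)=(-1)^i$ for $0\le i\le 2n$. As $n\ge2$, the sum is $(-1)^n-(-1)^{n-2}=0$.

Hence $\hH^+(S^\epsilon)$ and $\hH^-(S^\epsilon)$ have the same length. The first is nonzero, because all traces lie in the maximal ideal.
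\end{proo}

\section{The fibre is normal for $p\ge 2g-1$}\label{sec_pos}

We keep the assumption $p\ge5$. The main case is that of an abelian variety $A$ of dimension $n+1$ with an automorphism $\sigma$ of order $p$. Its characteristic polynomial is then $\Phi_p(t)(t-1)^2$.

\subsection{The locus of products}

\begin{lemm}\label{split}
Over any algebraically closed field of characteristic $p$, the idempotent $e=\Tr/p$ belongs to $\End(A)$. Hence $A=X\times E$, where $X$ is as in section~\ref{sec_X} and $E$ is an elliptic curve on which $\sigma$ acts trivially.
\end{lemm}

\begin{proo}
It is enough to show that $e$ preserves $M=H^1_{\rm cris}(A)$. Let $M_1=M^\sigma$, which is saturated of rank $2$, and let $Q=M/(M_1\oplus M_1^\perp)$. Since the form on $M$ is perfect, $Q\simeq M_1^\vee/M_1$. So $\sigma$ acts trivially on $Q$, and the length of $Q$ is even because the form is alternating. But $Q$ is also a quotient of $M/M_1\simeq W[\zeta]$, hence of $W[\zeta]/(1-\zeta)$, which has length one. Thus $Q=0$. The resulting decomposition respects the polarization, since $e$ is fixed by the Rosati involution.
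\end{proo}

Put $R=R_A$, write $R_E=W[[u]]$, and choose a basis $\eta$ of $\omega_E$. Let $I\subset R$ be the ideal of the locus over which $e$ lifts, that is, the locus of products. Using the Kodaira--Spencer isomorphism we have, equivariantly,
\begin{equation}\label{graded}
R/I=R_X[[u]],\qquad I^j/I^{j+1}=(\Sym^j\omega_X)[[u]],
\end{equation}
where $\sigma$ fixes $u$. The next lemma measures the failure of $u$ to extend to an invariant function.

\begin{lemm}\label{differential}
There is a lift $\tilde u\in R$ of $u$ such that $\sigma\tilde u-\tilde u$ lies in $I^2$ and has class $a\alpha$ in $\hH^-(I^2/I^3)$, where $a$ is a unit of $k[[u]]$.
\end{lemm}

\begin{proo}
The ideal $I/I^3$ of $\bar R=R/I^3$ has canonical nilpotent divided powers, with $\gamma_2(x)=x^2/2$ and $\gamma_j=0$ for $j\ge3$. We apply Grothendieck--Messing theory to it, passing to the limit over artinian quotients. The de Rham cohomology over $\bar R$ is the orthogonal sum $\cH_X\oplus\cH_E$ of the values of the crystals of the two factors. Lifts of $u$ to $\bar R$ correspond to lines in $\cH_E$ lifting $\omega_E$. Changing a lift by $\delta\in I^2$ changes the slope of the line by $\kappa\delta$, where the unit $\kappa\in W[[u]]$ is given by the Kodaira--Spencer map of $E$.

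Choose a Lagrangian complement of $\omega_X$ over $R_X$, and lift the resulting decomposition to a Lagrangian decomposition $\cH_X=D\oplus D'$, with $D$ lifting $\omega_X$. Choose a symplectic basis of $\cH_E$ whose first vector lifts $\eta$, and denote it by $\eta,\eta'$. The Hodge filtration $\mathrm{Fil}$ is Lagrangian, so it is the graph of a symmetric map:
$$
\mathrm{Fil}=\bigl\{\,f+(Bf+tz)+t\eta+(z(f)+st)\eta'\ :\ f\in D,\ t\in\bar R\,\bigr\}.
$$
Here $B:D\to D'$, $z\in D'=D^\vee$ and $s\in\bar R$ all vanish modulo $I$. Up to sign, $z$ induces the isomorphism $\omega_X[[u]]\simeq I/I^2$ of (\ref{graded}).

To any Lagrangian complement $D''$ of $D$, attach the image in $\cH_E$ of $\mathrm{Fil}\cap(D''\oplus\cH_E)$. This is a line lifting $\omega_E$, so it defines a lift $u(D'')$ of $u$. The construction depends only on $D''$, whence $\sigma u(D')=u(\sigma D')$. For $D''=D'$ the intersection is given by $f=0$, and the line is spanned by $\eta+s\eta'$. Write $\sigma D'$ as the graph of a symmetric map $\beta:D'\to D$. For $D''=\sigma D'$ the intersection is given by $f=\beta(Bf+tz)$. Then $f\equiv t\beta z$ modulo $I^2$, and the line is spanned by $\eta+(s+z(\beta z))\eta'$. Hence
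$$
\sigma u(D')-u(D')=\kappa^{-1}z(\beta z).
$$
Under (\ref{graded}), the element $z(\beta z)$ is $\beta$ modulo $I$, which represents $\alpha$ by definition. We take for $\tilde u$ any lift of $u(D')$ to $R$.
\end{proo}

\subsection{Vanishing of the first cohomology group}

\begin{prop}\label{vanishing}
We have $\hH^-(R)=0$.
\end{prop}

\begin{proo}
Lift $z_0$ to $\tilde z\in I$, and consider the invariant elements $v=\Nm(\tilde u)$ and $\tilde N=\Nm(\tilde z)$. Their leading terms for the $I$-adic filtration are $u^p$ and $N$.

We claim that some power of $\tilde N$ is a trace. Let $\mathfrak p$ be a fixed point of $\Spec R$ of characteristic $p$. The automorphism $\sigma$ lifts to the abelian scheme over $R/\mathfrak p$. By lemma~\ref{split}, the endomorphism $\Tr$ kills the $p$-torsion of its generic fibre, hence by flatness its whole $p$-torsion. So $e$ lifts over $R/\mathfrak p$, and $\tilde N\in I\subset\mathfrak p$. By~\ref{notations}, $\tilde N$ is nilpotent in the ring $\hH^+(R)$, as claimed.

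Now filter the $2$-periodic Tate complex of $R$ by the powers of $I$. We get a spectral sequence $\mathrm E_r^\pm$ of graded modules over $\mathrm{gr}(R^\sigma)$, in which $d_r$ raises the degree by $r$ and exchanges the signs. By (\ref{graded}) and proposition~\ref{sym},
$$
\mathrm E_1^+=k[[u]][N],\qquad \mathrm E_1^-=k[[u]][N]\,\alpha,
$$
with $N$ of degree $p$ and $\alpha$ of degree $2$. Since $p\ge5$, degrees force $d_1=0$, and $d_2=0$ on $\mathrm E_2^-$. Lemma~\ref{differential} gives $d_2(u^i)=iu^{i-1}a\alpha$. Let $P=k[[u^p]][N]$. The differentials are $P$-linear, so
$$
\mathrm E_3^+=P,\qquad \mathrm E_3^-=P\cdot u^{p-1}a\alpha\simeq P .
$$
Every homogeneous element of $P$ is represented by an invariant element of $W[[v]][\tilde N]$. Therefore the later differentials vanish on $\mathrm E^+_r$.

Since a power of $\tilde N$ is a boundary, some $d_r$ with $r\ge3$ is nonzero. For the least such $r$, the map $d_r:\mathrm E_r^-\to\mathrm E_r^+$ is a nonzero linear map between free modules of rank one over the domain $P$. It is injective, and $\mathrm E_{r+1}^-=0$. This means that any element of $I^j$ with zero trace lies in $(\sigma-1)I^{\max(j-r,0)}+I^{j+1}$. As $R$ is $I$-adically complete, successive approximation gives $\ker(\Tr)=(\sigma-1)R$.
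\end{proo}

\begin{theo}\label{positive}
If $p\ge5$ and $p\ge2g-1$, then $\sA_g\otimes\F_p$ is normal.
\end{theo}

\begin{proo}
Let $A$ have dimension $g$. The group $\Aut(A)$ has a faithful $\ell$-adic representation with rational character, of dimension $2g\le p+1<2(p-1)$. Thus it has no subgroup of order $p^2$. If it has an element $\sigma$ of order $p$, then $g=n$ or $g=n+1$, and $H^1(\langle\sigma\rangle,R_A)=0$ by proposition~\ref{sym} or~\ref{vanishing}. Restriction to a Sylow $p$-subgroup is injective on $H^1(\Aut(A),R_A)$, so this group vanishes in all cases. We conclude by lemma~\ref{criterion}.
\end{proo}

\section{Ordinary factors}\label{sec_ord}

In this section $p$ is arbitrary. Our aim is to find computable direct summands of deformation rings.

\subsection{Removing an ordinary factor}

\begin{lemm}\label{retract}
Let $\cG=\cG'\times\cG''$ be a $p$-divisible group over $k$ with $\cG''$ ordinary, and let $\Gamma$ be a group of automorphisms preserving both factors. Then $R_{\cG'}$ is a direct summand of the $W[\Gamma]$-module $R_\cG$.
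\end{lemm}

\begin{proo}
The product with the canonical lift of $\cG''$ gives an equivariant map $\Spf R_{\cG'}\to\Spf R_\cG$. It suffices to construct an equivariant retraction. Homomorphisms from a group of multiplicative type lift uniquely to deformations. So the multiplicative part of $\cG''$ lifts uniquely to a $p$-divisible subgroup $\mathcal M$ of any deformation of $\cG$. By the same rigidity, $\mathcal M$ is isotropic. Then $\mathcal M^\perp/\mathcal M$ is a deformation of $\cG'$, and this defines the retraction.
\end{proo}

\subsection{Fourier--Jacobi summands}

Let $X$ be any abelian variety over $k$, with universal deformation $\cX$. As before, let $S$ be the complete local ring of $\cX\times_{R_X}\cX$ at the origin. We view the Poincar\'e bundle $\cP$ on $\cX\times_{R_X}\cX$ by means of the polarization. For $T=(t_1,t_2,t_3)\in\Z^3$, let $L_T$ be the $S$-module defined by the line bundle
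$$
\cP(z_1,z_1)^{t_1}\otimes\cP(z_1,z_2)^{t_2}\otimes\cP(z_2,z_2)^{t_3}.
$$
The group $\Gamma=\Aut(X)\times\langle\epsilon\rangle$ acts on $L_T$, where $\epsilon(z_1,z_2)=(-z_1,-z_2)$. It also acts on $\cG=X[p^\infty]\times\bO^2$, with $\epsilon=(1,-1)$.

\begin{prop}\label{summand}
Each $L_T$ is a direct summand of the $W[\Gamma]$-module $R_\cG$. In particular so is $S=L_0$.
\end{prop}

\begin{proo}
The group $\cG$ is the $p$-divisible group of the split polarized $1$-motive
$$
M_0=[\,\Z^2\xrightarrow{0}\mathbb G_m^2\times X\,].
$$
We use the Serre--Tate theorem for $1$-motives \cite{BM}: over an artinian local ring with residue field $k$, the functor $M\mapsto M[p^\infty]$ is an equivalence between unpolarized deformations of $M_0$ and of $M_0[p^\infty]$, compatibly with homomorphisms. It commutes with Cartier duality. Hence $R_\cG$ classifies the deformations of $M_0$ to which the polarization lifts.

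By Deligne's symmetric description of $1$-motives \cite[10.2]{De}, such a deformation consists of a deformation of $X$, two points $z_1,z_2$ of its formal group, and trivializations of $\cP(z_i,z_j)$ for $i\le j$ that reduce to the canonical ones. Thus $R_\cG$ is the completion of the graded ring $\bigoplus_TL_T$ at a $k$-point fixed by $\Gamma$, and $\Gamma$ preserves the grading. (The same ring underlies Fourier--Jacobi expansions at the boundary in \cite{FC}.)

Write $\bigoplus_TL_T=S[q_1^{\pm1},q_2^{\pm1},q_3^{\pm1}]$, with each $q_i$ homogeneous and equal to $1$ at that point. Let $|\Gamma|=p^bm$ with $m$ prime to $p$. The product of the conjugates of $q_i$ belongs to $(1+\fm_S)\,q_i^{p^bm}$. Its unique $m$-th root congruent to $1$ is an invariant element $Q_i\in(1+\fm_S)\,q_i^{p^b}$. We obtain an equivariant decomposition
$$
R_\cG/(Q_1-1,Q_2-1,Q_3-1)=\bigoplus_{T}L_T ,
$$
where $T$ runs through any set of representatives of $\Z^3/p^b\Z^3$. Projection onto one factor splits the inclusion $L_T\subset R_\cG$.
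\end{proo}

\section{The primes $2$ and $3$}\label{sec_23}

\subsection{An invariant modulo $6$}

Let $p\in\{2,3\}$ and let $E$ be a supersingular elliptic curve. Choose a Weierstrass equation for its universal deformation $\cE$ over $R_E=W[[u]]$. We use the standard quantities $x$, $b_2$, $b_4$, $c_6$ and the invariant differential $\varpi$, as in \cite[III.1]{Si}. Modulo $p$, the element $b_2$ is the Hasse invariant or its square, so it is a nonzero nonunit of $k[[u]]$. Moreover $c_6\equiv-b_2^3$.

\begin{lemm}\label{b2}
No $\Aut(E)$-invariant element of $\omega_E^{2}$ is congruent to $b_2\varpi^2$ modulo $p$.
\end{lemm}

\begin{proo}
Let $h\varpi^2$ be invariant. The divisor of $c_6$ in $\Spec R_E$ has no component of characteristic $p$. It is reduced, since the locus $c_6=0$ is reduced on the moduli stack in characteristic zero. The elliptic curve at a geometric generic point of this divisor has an automorphism of order $4$. This specializes to an element of $\Aut(E)$ which fixes the point and acts by $-1$ on the fibre of $\omega_E^2$. So $h$ vanishes there, and $c_6$ divides $h$ in the factorial ring $R_E$. Then $b_2^3$ divides $h$ modulo $p$, which excludes $h\equiv b_2$.
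\end{proo}

Let $\cL=\cO_\cE(2\cdot0)\otimes\omega_E^2$, rigidified so that $x\varpi^2$ has value $1$ along the zero section. There is a unique isomorphism of rigidified line bundles $\cP(z,z)\simeq\cL$. Hence, for $X=E$, the module $L=L_{(1,0,1)}$ is equivariantly the completed stalk of $\cL\boxtimes\cL$. Recall that $\Gamma=\Aut(E)\times\langle\epsilon\rangle$.

\begin{prop}\label{jacobi}
The element
$$
f=\bigl(b_2\,x(z_1)+b_4\bigr)\varpi^4\in L
$$
is $\Gamma$-invariant modulo $p$, but is not congruent modulo $p$ to any $\Gamma$-invariant element of $L$.
\end{prop}

\begin{proo}
The expression is even in $z_1$ and $z_2$, and it is unchanged by rescaling the Weierstrass equation. The other changes of equation act by
$$
x\mapsto x-r,\qquad b_2\mapsto b_2+12r,\qquad b_4\mapsto b_4+rb_2+6r^2 .
$$
They add $12rx-6r^2$ to $b_2x+b_4$. So $f$ is independent of the equation modulo $6$, which proves the first assertion.

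Suppose that $\tilde f\in L^\Gamma$ is congruent to $f$. Consider the section
$$
d(z)=\tilde f(0,z)-\tilde f(z,0)
$$
of $\cL$ over the formal group. It vanishes along the zero section as a section of $\cL$, so as a meromorphic section of $\omega_E^2$ it has at most a simple pole. It is even, and $R_E$ has no $2$-torsion, so it has no pole at all. Its value at $0$ is an $\Aut(E)$-invariant element of $\omega_E^2$. But $f(0,z)=b_2\varpi^2$ and $f(z,0)=0$, so this value is congruent to $b_2\varpi^2$. This contradicts lemma~\ref{b2}.
\end{proo}

\subsection{The fibre is not normal for $g\ge3$}

\begin{theo}\label{small}
If $p\in\{2,3\}$ and $g\ge3$, then $\sA_g\otimes\F_p$ is not normal.
\end{theo}

\begin{proo}
Let $A=E\times A'$ with $A'$ generic of dimension $g-1$. By (\ref{aut}) we have $\Aut(A)=\Gamma$, and this group preserves a decomposition $A[p^\infty]=E[p^\infty]\times\bO^2\times\bO^{g-3}$. By lemma~\ref{retract} and proposition~\ref{summand}, $L$ is an equivariant direct summand of $R_A$. Proposition~\ref{jacobi} shows that condition (3) of lemma~\ref{criterion} fails.
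\end{proo}

\section{The primes $p\ge5$}\label{sec_5}

Let $X_0$ be the Jacobian of the curve $y^p-y=x^2$. It has dimension $n$, and an automorphism $\sigma$ induced by $y\mapsto y+1$. Proposition~\ref{square} gives cohomology classes for the group $\langle\sigma\rangle$. To apply lemma~\ref{criterion} we need classes for a full automorphism group, and $\langle\sigma\rangle$ has a large normalizer in $\Aut(X_0)$. We therefore replace $X_0$ by other abelian varieties that contain its $p$-divisible group.

\subsection{A sufficient condition}

\begin{lemm}\label{unique}
Let $\cG$ be a $p$-divisible group of height $p-1$ over $k$ with an automorphism $\sigma$ of order $p$. There is a $\sigma$-equivariant isomorphism $\cG\simeq X_0[p^\infty]$ which preserves the polarizations up to a factor in $\Z_p^\times$.
\end{lemm}

\begin{proo}
The Dieudonn\'e module is free of rank one over $W[\zeta]$. Since $\cG$ has dimension $n$, Frobenius multiplies a generator by $(1-\zeta)^n$ times a unit. As $k$ is algebraically closed, a change of generator makes this unit equal to $1$. So the pair $(\cG,\sigma)$ without its polarization is unique, and its endomorphism ring is $\Z_p[\zeta]$.

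Two $\sigma$-invariant principal polarizations differ by a unit of $\Z_p[\zeta+\zeta^{-1}]$. This ring has residue field $\F_p$, so by Hensel's lemma the unit has the form $cw^2=cw\bar w$, with $c\in\Z_p^\times$ and $w=\bar w$. Composing our isomorphism with $w^{\pm1}$ proves the lemma.
\end{proo}

\begin{prop}\label{sufficient}
Let $Y$ be an abelian variety over $\overline\F_p$ with an automorphism $\sigma$ satisfying $\Phi_p(\sigma)=0$. Assume that:

{\rm (1)} the $p$-rank of $Y$ is $\dim Y-n$;

{\rm (2)} the normalizer of $\langle\sigma\rangle$ in $\Aut(Y)$ is $\{\pm1\}\times\langle\sigma\rangle$.

\noindent Then $\sA_g\otimes\F_p$ is not normal for any $g\ge\dim Y+2$.
\end{prop}

\begin{proo}
Let $A=Y\times A'$, with $A'$ generic of dimension $g-\dim Y$, and let $\epsilon=(1,-1)$. By (\ref{aut}) and (2), the normalizer of $\langle\sigma\rangle$ in $\Aut(A)$ is $\Gamma_0=\{\pm1\}\times\langle\sigma\rangle\times\langle\epsilon\rangle$. In particular $\langle\sigma\rangle$ is a Sylow subgroup. Its distinct conjugates meet trivially, so the theorem on stable elements \cite[III.10.3]{Br} gives
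$$
H^1(\Aut(A),R_A)=H^1(\Gamma_0,R_A)=\hH^-(R_A^\epsilon).
$$
By (1), the group $Y[p^\infty]$ is canonically the product of an ordinary group and of its local-local part, which has height $p-1$. By lemma~\ref{unique}, after rescaling the polarization, $A[p^\infty]$ is equivariantly the product of $X_0[p^\infty]\times\bO^2$ and an ordinary group. Lemma~\ref{retract} and proposition~\ref{summand} show that the ring $S$ attached to $X_0$ is a direct summand of $R_A$, compatibly with $\sigma$ and $\epsilon$. By proposition~\ref{square}, the displayed group is nonzero. We conclude by lemma~\ref{criterion}.
\end{proo}

\subsection{An Artin--Schreier curve}

\begin{theo}\label{uniform}
If $p\ge5$ and $g\ge(3p+1)/2$, then $\sA_g\otimes\F_p$ is not normal.
\end{theo}

\begin{proo}
Let $C$ be the smooth projective curve $y^p-y=\varphi(x)$, where $\varphi(x)=x^2+x+x^{-1}$. Let $Y$ be its Jacobian and $\sigma$ the automorphism $y\mapsto y+1$. The Riemann--Hurwitz and Deuring--Shafarevich formulas give genus $3n$ and $p$-rank $2n$. Since $C/\langle\sigma\rangle$ is rational, $\Phi_p(\sigma)=0$ on $Y$.

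An automorphism of $C$ normalizing $\langle\sigma\rangle$ induces an automorphism of the $x$-line. This fixes both branch points, as their conductors differ, so it has the form $x\mapsto cx$. For some $t\in\F_p^\times$, the function $\varphi(cx)-t\varphi(x)$ is then of the form $h^p-h$. Its poles have order less than $p$, so it has none. Thus $c^2=c=t$ and $c=1$. Hence $\langle\sigma\rangle$ is its own normalizer in $\Aut(C)$.

In particular $\Aut(C)$ has no central involution, so $C$ is not hyperelliptic. By Torelli's theorem $\Aut(Y)=\{\pm1\}\times\Aut(C)$. Proposition~\ref{sufficient} applies, and $3n+2=(3p+1)/2$.
\end{proo}

\subsection{Twisting by an ideal}

To reach the exact threshold we need $\dim Y=n$. Let $K=\Q(\zeta)$, and for $t\in\F_p^\times$ let $\tau_t$ be the automorphism $\zeta\mapsto\zeta^t$. Assume that $q$ is a prime with
\begin{equation}\label{q}
q\equiv1\bmod p,\qquad q^8<(3/2)^{p-1}.
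\end{equation}
Choose a prime $\fq$ of $K$ above $q$, and put $\fa=\fq\,\bar\fq^{-1}$. The proof of the next lemma is the Frobenius argument that Amoroso and Dvornicich \cite{AD1,AD2} use to bound heights and class groups.

\begin{lemm}\label{height}
If $t\ne1$, the ideal $\fa\,\tau_t(\fa)^{-1}$ has no generator $w$ with $w\bar w=1$.
\end{lemm}

\begin{proo}
Suppose that $w$ is such a generator. Since $q$ splits completely, $w$ has positive valuation at $\fq$. Its denominator divides $\mathfrak d=\bar\fq\,\tau_t(\fq)$, which has norm $q^2$. Put $\delta=w^3-\tau_3(w)$. The largest valuation of $w^3$ is three times that of $\tau_3(w)$, so $\delta\ne0$. As $\tau_3$ is the Frobenius at $3$, we have $\delta\in3\,\mathfrak d^{-3}\tau_3(\mathfrak d)^{-1}$. All complex conjugates of $w$ have absolute value $1$. Therefore
$$
3^{p-1}q^{-8}\le|N_{K/\Q}(\delta)|\le2^{p-1},
$$
contrary to (\ref{q}).
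\end{proo}

\begin{theo}\label{sharp}
If $p\ge5$ and some prime $q$ satisfies {\rm(\ref{q})}, then $\sA_g\otimes\F_p$ is not normal for any $g\ge(p+3)/2$.
\end{theo}

\begin{proo}
Embed $K$ in $\End(X_0)\otimes\Q$ by $\zeta\mapsto\sigma$. Having degree $2\dim X_0$, it is its own commutant, and the Rosati involution induces complex conjugation on it. Since $\fa\bar\fa=(1)$, the lattices $\fa\,T_\ell X_0$ for $\ell\ne p$ are self-dual. They define a principally polarized $Y$ with an automorphism $\sigma$, and a prime-to-$p$ quasi-isogeny between $Y$ and $X_0$ that respects $\sigma$ and the polarizations. The variety $Y$ has dimension $n$ and $p$-rank zero. We check condition (2) of proposition~\ref{sufficient}.

Let $\gamma\in\Aut(Y)$ satisfy $\gamma\sigma\gamma^{-1}=\sigma^t$. The automorphism $\gamma_t$ of $X_0$ induced by $(x,y)\mapsto(\sqrt t\,x,ty)$ satisfies the same relation. Hence $\gamma=w\gamma_t$ with $w\in K$ and $w\bar w=1$. Since $\gamma$ preserves each lattice $\fa\,T_\ell X_0$, we have $w\,\tau_t(\fa)=\fa$ away from $p$. The equality also holds at the unique prime above $p$, because $w\bar w=1$. Lemma~\ref{height} gives $t=1$. Then $w$ is a unit all of whose conjugates have absolute value $1$, so it is a root of unity. Taking $\gamma_1=1$, we get $\gamma\in\{\pm1\}\times\langle\sigma\rangle$.

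Proposition~\ref{sufficient} applies, and $n+2=(p+3)/2$.
\end{proo}

\subsection{Large genus and modular forms}

\begin{theo}\label{main}
There is an effectively computable $g_0$ such that, for $g\ge g_0$, the morphism $\nu$ is an isomorphism if and only if $p\ge2g-1$.
\end{theo}

\begin{proo}
Linnik's theorem \cite{Li} says that the least prime $q\equiv1\bmod p$ is at most $p^{C}$, for an effective absolute constant $C$. So there is an effective odd integer $p_0\ge5$ such that (\ref{q}) has a solution for every prime $p>p_0$. Put $g_0=(3p_0+1)/2$ and let $g\ge g_0$. If $p\ge2g-1$, the fibre is normal by theorem~\ref{positive}. Suppose that $p<2g-1$. The fibre is not normal for $p\le3$ by theorem~\ref{small}, nor for $5\le p\le p_0$ by theorem~\ref{uniform}. For $p>p_0$ we have $p\le2g-3$ because $p$ is odd, and theorem~\ref{sharp} applies. Lemma~\ref{criterion} completes the proof.
\end{proo}

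For a ring $B$, let $M_w(B)=H^0(\cA_g\otimes B,(\det\omega)^{w})$ be the module of Siegel modular forms of degree $g\ge2$, level one and weight $w$.

\begin{coro}\label{forms}
Let $(g,p)$ be as in theorem~3. There is an integer $w_0\ge1$ such that $M_w(\Z)\to M_w(\F_p)$ fails to be surjective for every sufficiently large multiple $w$ of $w_0$.
\end{coro}

\begin{proo}
Some power $(\det\omega)^{w_0}$ descends to an ample line bundle $\mathcal N$ on $\sA_g$ \cite[V.2]{FC}. For $w=jw_0$, the space $M_w(\F_p)$ consists of the sections of $\nu_*\cO\otimes\mathcal N^j$ on $\sA_g\otimes\F_p$. The reductions of integral forms are sections of the subsheaf $\mathcal N^j$, which is a proper subsheaf by theorem~3. For large $j$ the sheaf $\nu_*\cO\otimes\mathcal N^j$ is generated by its global sections, so one of them lies outside this subsheaf.
\end{proo}

\end{document}
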